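\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Tagged particle with degenerate bond disorder]{Quenched nonequilibrium invariance principle for a tagged particle in the exclusion process with degenerate bond disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the one-dimensional nearest-neighbor symmetric exclusion process with conductances $\{\xi_x\}$, started from a product measure associated to a measurable profile. We prove a central limit theorem for a tagged particle in every environment whose resistances $\xi_x^{-1}$ obey a law of large numbers. For i.i.d.\ conductances, a quenched invariance principle holds under the sole condition $E[\xi_0^{-1}]<\infty$, which is necessary. For ergodic conductances this condition does not suffice. It does if in addition $E[\log^+\xi_0\,(\log^+\log^+\xi_0)^p]<\infty$ for some $p>1$, and we give a counterexample for $p=1$. The central limit theorem extends to resistances in the domain of attraction of a stable law of index less than one.
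\end{abstract}

\maketitle

\section{Introduction}

A particle that cannot overtake its neighbors moves much more slowly than a free one. For the symmetric nearest-neighbor exclusion process on $\bb Z$ in equilibrium, Arratia \cite{A} showed that its displacement at time $t$ is asymptotically Gaussian and of order $t^{1/4}$ (see also \cite{RV}). Peligrad and Sethuraman \cite{PS} proved that the rescaled trajectory converges to a fractional Brownian motion. Out of equilibrium, Jara and Landim \cite{JL1} obtained the convergence of the finite dimensional distributions. Erhard, Franco and Xu \cite{EFX} later proved tightness of the nonequilibrium current.

Suppose now that the bond $\{x,x+1\}$ has conductance $\xi_x$. The hydrodynamic limit requires only a law of large numbers for the resistances $\xi_x^{-1}$ (\cite{F,JL2}, extending \cite{N}). Fluctuations have required much more. The main theorem of Jara and Landim \cite[Theorem 2.3]{JL2} gives the quenched limit of the finite dimensional distributions of a tagged particle when the conductances are i.i.d.\ and bounded away from $0$ and $\infty$, and the initial profile has two bounded derivatives, the first being integrable.

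Some results are available without ellipticity. Building on \cite{Lig2}, Vandenberg-Rodes \cite{VR} proved, for very general rates, that the current at a single time is asymptotically normal when divided by its standard deviation. For heavy-tailed resistances, Faggionato, Jara and Landim \cite{FJL} proved a law of large numbers for the tagged particle, and Jara \cite{J} obtained the equilibrium current fluctuations of a zero-range process. In the presence of a single slow bond, the tagged particle was studied in equilibrium in \cite{FGN}, and the density field out of equilibrium in \cite{EFGNT}.

In this article we prove the central limit theorem of \cite{JL2} under the same hypothesis on the environment as the hydrodynamic limit, and with no regularity of the profile. We then ask whether the whole trajectory converges under this hypothesis. The answer is yes for i.i.d.\ conductances and no for ergodic ones. The obstruction comes from clusters of very \emph{fast} bonds, and we find the sharp logarithmic moment which rules it out. The positive results follow from a theorem for general resistance profiles, which also gives the fluctuations around the law of large numbers of \cite{FJL}.

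Here is the method. As in \cite{JL1,JL2}, the tagged particle is read off a height function. We write the height as an initial term plus a martingale, using the semigroup of one random walk, in the spirit of \cite{N,F}. Hence no quantitative homogenization is needed. The Nash estimate and the sharp correlation bounds of \cite{JL2} are replaced by energy inequalities, valid in every environment, and by an exponential bound derived from Liggett's comparison inequality. Tightness follows from chaining \cite{D} on space-time grids adapted to the resistances. Two devices are borrowed from \cite{JL2}: the average of currents weighted by resistances, and a coupling of stirring particles (see also \cite{FPSV}).

\section{Main results}

Let $\{\xi_x:x\in\bb Z\}$ be strictly positive numbers whose lower limits at $+\infty$ and at $-\infty$ are finite. The exclusion process $\eta_t\in\{0,1\}^{\bb Z}$, speeded up by $N^2$, has generator
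$$
(L_Nf)(\eta)=N^2\sum_{x\in\bb Z}\xi_x\{f(\eta^{x,x+1})-f(\eta)\},
$$
where $\eta^{x,x+1}$ is $\eta$ with the values at $x$ and $x+1$ exchanged. We construct it by stirring, with a Poisson clock of rate $N^2\xi_x$ on each bond. This is possible because, in a bounded time interval, infinitely many clocks on each side do not ring.

The initial state is a product measure with marginals $\rho^N_0(x)$, where $\rho^N_0(0)=1$. We write $\bb P$, $\bb E$ for the process in a given environment, and $P$, $E$ for the environment when it is random. Let $\chi(\alpha)=\alpha(1-\alpha)$. Our hypothesis on the initial state is the following.

\begin{itemize}
\item[(I)] The functions $\rho_0^N(\lfloor N\cdot\rfloor)$ and $\chi(\rho^N_0(\lfloor N\cdot\rfloor))$ converge weak-$*$ in $L^\infty(\bb R)$ to functions $\rho_0$ and $\kappa_0$. Moreover $\int_{-\infty}^0\rho_0>0$ and $\int_0^\infty\rho_0>0$.
\end{itemize}
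This covers the states considered in \cite{JL2}, where $\kappa_0=\chi(\rho_0)$, and deterministic configurations, where $\kappa_0=0$. Without mass on both sides, the trajectory $u_t$ defined below does not exist. For convergence up to time $0$ we also assume:
\begin{itemize}
\item[(I$_+$)] There is $c>0$ such that $\rho^N_0(x)\ge c$ for all $N$ and all $|x|\le cN$.
\end{itemize}

Let $X_t$ be the position of the particle initially at the origin, and $J_t$ the net number of jumps from $-1$ to $0$ up to time $t$. Define the height function by $H_t(-1)=-J_t$ and $H_t(x)-H_t(x-1)=\eta_t(x)$. As the particles keep their order,
\begin{equation}\label{order}
H_t(X_t)=1,\qquad \{X_t\le x\}=\{H_t(x)\ge1\}.
\end{equation}
Put $\rho^N_t(x)=\bb E[\eta_t(x)]$ and $h^N_t(x)=\bb E[H_t(x)]$, and extend $h^N_t$ to $\bb R$ by linear interpolation. The equation $h^N_t(u^N_t)=1/2$ has a unique solution $u^N_t$, which is continuous in $t$. We study
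$$
V^N_t=\frac{X_t-u^N_t}{\sqrt N}.
$$
In the setting of Theorem \ref{t1}, and for fixed $t>0$, $u^N_t$ differs by $O(1)$ from the centering $\max\{x\in\bb Z:h^N_t(x)\le0\}$ used in \cite{JL2}.

For $0<\gamma<\infty$, let $q_t(u,v)$ be the heat kernel of $\gamma^{-1}\Delta$, and set
\begin{equation}\label{defs}
\begin{gathered}
\rho(t,u)=\int q_t(u,v)\rho_0(v)\,dv,\qquad h(t,u)=\int g_{t,u}(v)\rho_0(v)\,dv,\\
g_{t,u}(v)=\int_{-\infty}^uq_t(v,v')\,dv'-\mb 1\{v<0\},
\end{gathered}
\end{equation}
with $g_{0,u}(v)=\mb 1\{v\le u\}-\mb 1\{v<0\}$. For $t>0$ the function $h(t,\cdot)$ has a unique zero $u_t$ (Proposition \ref{hydro}). We put $u_0=0$.

\begin{theorem}\label{t1}
Assume {\rm(I)} and that, for some $0<\gamma<\infty$,
\begin{equation}\label{lln}
\lim_{n\to\infty}\frac1n\sum_{x=1}^n\xi_x^{-1}=\lim_{n\to\infty}\frac1n\sum_{x=-n}^{-1}\xi_x^{-1}=\gamma .
\end{equation}
Then the finite dimensional distributions of $\{V^N_t:t>0\}$ converge to those of a centered Gaussian process $V$ such that, for $t\le t'$,
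\begin{multline*}
\rho(t,u_t)\rho(t',u_{t'})\,{\rm Cov}(V_t,V_{t'})=\int g_{t,u_t}\,g_{t',u_{t'}}\,\kappa_0\,dv\\
+\frac2\gamma\int_0^tds\int q_{t-s}(u_t,v)\,q_{t'-s}(u_{t'},v)\,\chi(\rho(s,v))\,dv .
\end{multline*}
\end{theorem}

The variance of $V_t$ is positive unless $\rho_0=1$ almost everywhere. The next result concerns the trajectory.

\begin{theorem}\label{t2}
Let $\{\xi_x\}$ be stationary and ergodic, and let $\gamma=E[\xi_0^{-1}]$.

{\rm(a)} Assume that $\gamma<\infty$, and that either the $\xi_x$ are independent or
\begin{equation}\label{int}
\int_0^\infty P[\log\xi_0>\lambda^2]^{1/2}\,d\lambda<\infty .
\end{equation}
Then almost every environment has the following property. For all initial states satisfying {\rm(I)} and all $0<t_0<T$, $V^N$ converges in law in $D([t_0,T],\bb R)$ to a continuous version of $V$. Under {\rm(I$_+$)} one may take $t_0=0$, with $V_0=0$.

{\rm(b)} Assume that $\gamma=\infty$ and $\inf_{N,x}\rho^N_0(x)>0$. Then, for almost every environment and every $t$, $V^N_t\to0$ in probability.
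\end{theorem}

By the Schwarz inequality with weight $\lambda(\log\lambda)^p$, condition \eqref{int} holds if
\begin{equation}\label{mom}
E\big[\log^+\xi_0\,(\log^+\log^+\xi_0)^p\big]<\infty
\end{equation}
for some $p>1$. This range of $p$ is optimal.

\begin{theorem}\label{t3}
There is a stationary ergodic environment, with $\xi_x\ge1$, which satisfies \eqref{mom} for $p=1$ and has almost surely the following property. Let $\rho_0:\bb R\to(0,1)$ be continuous, and constant near $+\infty$ and near $-\infty$. Let $\rho^N_0(x)=\rho_0(x/N)$ for $x\ne0$. If $u_t$ does not vanish identically on $[0,T]$, then $\sup_{t\le T}|V^N_t|\to\infty$ in probability along a subsequence.
\end{theorem}

The hypothesis on $u_t$ holds, for instance, if $\rho_0$ is monotone and not constant, since then $h(t,0)\neq0$ for $t>0$.

Theorems \ref{t1} and \ref{t2}(a) are deduced from a more general statement, in which the environment $\xi=\xi^N$ may depend on $N$. Dropping the index $N$, put
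$$
r_x=\frac1{N\xi_x},\qquad w_0=0,\qquad w_{x+1}-w_x=r_x .
$$
\begin{itemize}
\item[(E)] There is a strictly increasing, right continuous $W:\bb R\to\bb R$, with $W(\pm\infty)=\pm\infty$, such that $w_{\lfloor Nu\rfloor}\to W(u)$ at each continuity point $u$. For each discontinuity point $a$ there are integers $y_N$ with $y_N/N\to a$ and $r_{y_N}\to W(a)-W(a-)$.
\end{itemize}
To control fast bonds, let $R^A_N(\ell)=1\wedge\min_{|x|\le AN}(w_{x+\ell}-w_x)$.
\begin{itemize}
\item[(F)] For all $A,\eps>0$, with $\ell$ running over the powers of $2$,
$$
\lim_{\delta\to0}\limsup_{N\to\infty}\sum_{\eps\sqrt N\le\ell\le\delta N}\Big(\frac\ell N\log\frac1{R^A_N(\ell)}\Big)^{1/2}=0 .
$$
\end{itemize}
Condition (F) holds whenever the conductances are uniformly bounded above.

Let $\nu$ be the image of Lebesgue measure under $W$. The quasi-diffusion with speed measure $\nu$ is the time change of Brownian motion with generator $(d/d\nu)(d/dw)$. It is a conservative Feller process on ${\rm supp}\,\nu$, and it has a symmetric, continuous, strictly positive transition density $\hat q_t$ with respect to $\nu$ (\cite[Section 4.11]{IM}, \cite{K}). Define $\rho$, $g$, $h$ and $u_t$ as before, with $q_t(u,v)=\hat q_t(W(u),W(v))$. For bounded $f$, put
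$$
S_tf(w)=\int\hat q_t(w,W(v))f(v)\,dv,\qquad w\in{\rm supp}\,\nu,
$$
and extend $S_tf$ affinely across the gaps $(W(a-),W(a))$. This function is continuous by Scheff\'e's lemma. By Lemma \ref{conv} below, $S_t\mb 1_{(-\infty,u]}$ is of class $C^1$. Denote its derivative at $W(v)$ by $k_{t,u}(v)$.

Let $\sigma(a,b)=a+b-2ab$, and let $Y$ be the centered Gaussian field such that, for $0\le t\le t'$,
\begin{multline}\label{cov}
{\rm Cov}(Y(t,u),Y(t',u'))=\int g_{t,u}\,g_{t',u'}\,\kappa_0\,dv\\
+\int_0^tds\int k_{t-s,u}(v)\,k_{t'-s,u'}(v)\,\sigma\big(\rho(s,v-),\rho(s,v)\big)\,W(dv).
\end{multline}

\begin{theorem}\label{t4}
Assume {\rm(E)} and {\rm(I)}. Put $V_t=-Y(t,u_t)/\rho(t,u_t)$, and let $\mc T$ be the set of $t>0$ such that $\rho(t,\cdot)$ is continuous at $u_t$.

{\rm(a)} The set $(0,\infty)\setminus\mc T$ is at most countable, and it is empty if $W$ is continuous. The finite dimensional distributions of $\{V^N_t:t\in\mc T\}$ converge to those of $V$.

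{\rm(b)} If $W$ is continuous and {\rm(F)} holds, then $V^N$ converges in law in $D([t_0,T],\bb R)$ to a continuous version of $V$, for all $0<t_0<T$. Under {\rm(I$_+$)} one may take $t_0=0$.

{\rm(c)} If $\inf_{N,x}\rho^N_0(x)>0$, all moments converge in {\rm(a)}.
\end{theorem}

For example, let $\xi_x^{-1}$ be i.i.d.\ with a regularly varying tail of index $-\alpha$, $0<\alpha<1$. Choose $b_N$ with $NP[\xi_0^{-1}>b_N]\to1$, and take $\xi^N=(b_N/N)\xi$, which amounts to the time scale $Nb_N$. By the stable invariance principle and Skorohod's representation, the environments $\xi^N$ can be coupled so that (E) holds almost surely, with $W$ a two-sided stable subordinator. This is the model of \cite{FJL}.

We do not claim that \eqref{int} is necessary for each given marginal law. For discontinuous $W$ we prove only finite dimensional convergence.

\section{Hydrodynamic limit}\label{sec3}

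This section describes the mean height. Conditions (E) and (I) are in force unless otherwise stated, and integer parts are often omitted.

We first reduce to finite volume. Remove all the bonds outside $\Lambda=[-L,L]\cap\bb Z$, and call $H^L$ the resulting height. For fixed $N$, the variable $\sup\{|H^L_t(x)-H_t(x)|:t\le N,|x|\le N^2\}$ vanishes almost surely for large $L$. It is bounded by twice the number of rings in this region. Hence its mean is at most $1/N$ for some $L=L_N\ge N^2$. Limit statements on $H$, $h^N$ and $\rho^N$ in regions $t\le T$, $|x|\le AN$ may therefore be proved for the finite system. We do so in Sections \ref{sec3}, \ref{sec4} and \ref{sec7}, without changing notation.

\subsection{The random walk}

For functions on $\Lambda$, put $\nabla f(x)=f(x+1)-f(x)$ and
$$
\<f,g\>=\frac1N\sum_xf(x)g(x),\qquad \mc E(f,g)=\sum_x\frac{\nabla f(x)\nabla g(x)}{r_x}.
$$
Write $\|f\|^2=\<f,f\>$ and $\mc E(f)=\mc E(f,f)$. The generator $\mc L$ of a single particle satisfies $\<f,-\mc Lg\>=\mc E(f,g)$. Let $P_t$ be its semigroup and $p_t(x,y)$ its symmetric kernel, so that $\rho^N_t=P_t\rho^N_0$. Set
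$$
\theta_x=\mb 1_{(-\infty,x]},\qquad K_t(x)=\<1-\theta_x,P_t\theta_x\>.
$$

\begin{lemma}\label{flux}
In any environment, for $x<y$, the following relations and their mirror images hold:
\begin{gather}
\<\mb 1_{[y,\infty)},P_t\theta_x\>\le\frac t{w_y-w_x},\label{fa}\\
K_t(z)\le\frac{y-x}N+\frac t{w_y-w_x}\qquad(x\le z\le y),\label{fb}\\
P_t\mb 1_{[y,\infty)}(z)\le\frac{Nt}{(x-z)(w_y-w_x)}\qquad(z<x),\label{fc}\\
\int_0^t\mc E(P_s\theta_x)\,ds=\frac{K_{2t}(x)}2,\qquad
\int_0^t\sum_{z\ge y}\frac{(\nabla P_s\theta_x(z))^2}{r_z}\,ds\le\frac t{w_y-w_x}.\label{fd}
\end{gather}
\end{lemma}

\begin{proof}
Let $\phi(z)$ be $0$ for $z\le x$, $1$ for $z\ge y$, and affine in $w_z$ in between. Then $\mc E(\phi)=1/(w_y-w_x)$. The left side of \eqref{fa} is at most
$$
\frac1{2N}\sum_{a,b}p_t(a,b)\{\phi(a)-\phi(b)\}^2=\<\phi,\phi-P_t\phi\>\le t\,\mc E(\phi).
$$
In $NK_t(z)=\sum_{a\le z<b}p_t(a,b)$, the terms with $a>x$ or $b<y$ contribute at most $y-x$. So \eqref{fb} follows from \eqref{fa}. Since nearest-neighbor walks can be coupled monotonically, $P_t\mb 1_{[y,\infty)}$ is nondecreasing. Its value at $z$ is thus at most its average over $(z,x]$, and \eqref{fa} gives \eqref{fc}.

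Let $G=P_s\theta_x$. The first relation in \eqref{fd} comes from $(d/ds)\|G\|^2=-2\mc E(G)$. For the second, use the identity
$$
\nabla G(z)\,\nabla(\phi^2G)(z)=(\nabla(\phi G)(z))^2-G(z)G(z+1)(\nabla\phi(z))^2 .
$$
It gives $\frac12(d/ds)\|\phi G\|^2\le-\mc E(\phi G)+\mc E(\phi)$. Integrate, noting that $\phi\theta_x=0$.
\end{proof}

As $W$ is strictly increasing,
\begin{equation}\label{strict}
\liminf_{N\to\infty}R^A_N(\eps N)>0\qquad\text{for all }A,\eps>0 .
\end{equation}
By \eqref{fb}, $K_t(x)$ is therefore bounded for $t\le T$, $|x|\le AN$, and
\begin{equation}\label{small}
\lim_{\delta\to0}\limsup_{N\to\infty}\ \sup_{t\le\delta,\,|x|\le AN}K_t(x)=0 .
\end{equation}
Note also that the integers $y_N$ in (E) satisfy
\begin{equation}\label{gap}
w_{y_N}\to W(a-),\qquad w_{y_N+1}\to W(a),
\end{equation}
because all limit points of both sequences lie in $[W(a-),W(a)]$.

\begin{lemma}\label{conv}
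Let $|f_N|\le1$, and suppose that $f_N(\lfloor N\cdot\rfloor)\to f$ weak-$*$. Let $F_N(t,\cdot)$ be the piecewise affine function with $F_N(t,w_x)=P_tf_N(x)$. Then $F_N(t,w)\to S_tf(w)$ uniformly on compact subsets of $(0,\infty)\times\bb R$.

Suppose also that, for a fixed $B$, $f_N$ is constant on $\{x\ge BN\}$ and on $\{x\le-BN\}$. Then $\partial_wF_N$ is uniformly bounded on such compact sets, $S_tf$ is $C^1$, and $\partial_wF_N(t,\cdot)\to(S_tf)'$ locally uniformly for each $t>0$.
\end{lemma}

We postpone the proof to the end of the section.

\subsection{The mean height}

Put $g^N_{t,x}=P_t\theta_x-\theta_{-1}$. Then
\begin{equation}\label{height}
H_t(x)=N\<\theta_x,\eta_t\>-N\<\theta_{-1},\eta_0\>,\qquad h^N_t(x)=N\<g^N_{t,x},\rho^N_0\>,
\end{equation}
and, for $s\le t$,
\begin{equation}\label{hdot}
\partial_th^N_t(x)=\frac{N\nabla\rho^N_t(x)}{r_x},\qquad |h^N_t(x)-h^N_s(x)|\le NK_{t-s}(x).
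\end{equation}
Indeed, the last difference equals $N\<\rho^N_s,P_{t-s}\theta_x-\theta_x\>$, and the positive and negative parts of $P_{t-s}\theta_x-\theta_x$ both sum to $NK_{t-s}(x)$. If $x_N/N\to u$, then
\begin{equation}\label{gconv}
g^N_{t,x_N}(\lfloor N\cdot\rfloor)\to g_{t,u}\quad\text{in }L^1(\bb R),
\end{equation}
since Lemma \ref{conv} gives bounded convergence almost everywhere and \eqref{fa} controls the tails.

\begin{proposition}\label{hydro}
The function $h$ is continuous, and $N^{-1}h^N_t(Nu)\to h(t,u)$ locally uniformly on $\bb R_+\times\bb R$. For $t>0$, $h(t,\cdot)$ is strictly increasing and has a unique zero $u_t$. Moreover $u^N_t/N\to u_t$ locally uniformly on $(0,\infty)$, and on $[0,\infty)$ under {\rm(I$_+$)}.
\end{proposition}

\begin{proof}
Pointwise convergence follows from \eqref{height} and \eqref{gconv}. The functions are $1$-Lipschitz in $u$, and asymptotically equicontinuous in $t$ by \eqref{hdot} and \eqref{small}. This proves the first claim.

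For $t>0$ and $u<u'$ we have $h(t,u')-h(t,u)=\int_u^{u'}\rho(t,v)\,dv>0$. By monotone convergence, $h(t,+\infty)=\int_0^\infty\rho_0>0$ and $h(t,-\infty)=-\int_{-\infty}^0\rho_0<0$. So $h(t,\cdot)$ has a unique zero, at which it changes sign. Under (I$_+$) this is also true for $t=0$. The continuity of $u_t$ and the convergence of $u^N_t/N$ now follow from the first claim and from monotonicity in $u$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{conv}]
Suppose first that $f_N$ is constant on both half-lines. Subtract from $f_N$ the function which agrees with it on the half-lines and is affine in $w_x$ in between. This writes $f_N=a_N+b_N$, with $\|a_N\|$ and $\mc E(b_N)$ bounded. By the spectral theorem, for each $\delta>0$, the quantities
$$
\mc E(P_tf_N),\qquad\|\mc LP_tf_N\|,\qquad\mc E(\mc LP_tf_N)
$$
are bounded uniformly in $N$ and $t\ge\delta$. For any $\phi$, the Schwarz inequality gives
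$$
|\phi(x)-\phi(y)|^2\le\mc E(\phi)\,|w_x-w_y|,\qquad
\Big|\frac{\nabla\phi(x)}{r_x}-\frac{\nabla\phi(y)}{r_y}\Big|^2\le\|\mc L\phi\|^2\,\frac{|x-y|}N .
$$
The first inequality implies $\max_{|x|\le AN}|\phi(x)|\le C_A\{\|\phi\|+\mc E(\phi)^{1/2}\}$. So, on compact sets, $F_N$ is uniformly H\"older in $w$ and uniformly Lipschitz in $t$. By the second inequality and \eqref{strict}, the slopes $\partial_wF_N$ have locally bounded oscillation in $w$ and are asymptotically equicontinuous in $w$. They are locally bounded because $|F_N|\le1$. Thus every subsequence has a further subsequence converging, in the stated sense, to a function $F$ which is $C^1$ in $w$. By \eqref{gap}, $F(t,\cdot)$ is affine on the gaps.

To identify $F$ we use Stone's theorem \cite[Theorem 1]{S}. It asserts that quasi-diffusions converge in law in the Skorohod topology if their speed measures $\nu_N$, with supports unbounded on both sides, converge vaguely to such a measure $\nu$, if limits of points of ${\rm supp}\,\nu_N$ belong to ${\rm supp}\,\nu$, and if the starting points converge.

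In the coordinates $w_x$, the walk on $\bb Z$ has speed measure $\nu_N=N^{-1}\sum_x\delta_{w_x}$, and these hypotheses follow from (E) and \eqref{gap}. The restriction to $\Lambda$ is harmless since $w_{\pm L_N}\to\pm\infty$. Take $\varphi\in C_c(\bb R)$ and put $\varphi_N(x)=\varphi(w_x)$. Then
$$
P_t\varphi_N(\lfloor Nv\rfloor)\to\int\hat q_t(W(v),w)\varphi(w)\,\nu(dw)
$$
for almost every $v$, hence in $L^1(dv)$ by \eqref{fa}. By symmetry,
$$
\int\varphi\,F_N(t,\cdot)\,d\nu_N=\<f_N,P_t\varphi_N\>\to\int\varphi\,S_tf\,d\nu .
$$
So $F(t,\cdot)=S_tf$ on ${\rm supp}\,\nu$, and therefore everywhere.

In general, replace $f_N$ by $f_N\mb 1_{(-BN,BN)}$. By \eqref{fc}, the error vanishes uniformly on compact sets as $N\to\infty$ and then $B\to\infty$.
\end{proof}

\section{Fluctuations of the height function}\label{sec4}

Let $\bar H_t(x)=H_t(x)-h^N_t(x)$ and $Y^N(t,x)=N^{-1/2}\bar H_t(x)$. We show that $Y^N$ converges to $Y$. The two estimates on the particle system which we need are proved in Section \ref{sec7}.

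\begin{proposition}\label{fdd}
Let $t_i\ge0$ and $x_i^N/N\to v_i$ for $1\le i\le n$. Then $(Y^N(t_i,x^N_i))_i$ converges in law to $(Y(t_i,v_i))_i$.
\end{proposition}

\begin{proof}
Fix real numbers $\alpha_i$ and $T\ge\max t_i$, and write $x_i=x_i^N$. By \eqref{height}, $\sum_i\alpha_iY^N(t_i,x_i)=I_N+M_T$, where
\begin{align*}
I_N&=\sqrt N\sum_i\alpha_i\<g^N_{t_i,x_i},\eta_0-\rho^N_0\>,\\
M_s&=\sqrt N\sum_i\alpha_i\big\{\<P_{t_i-s\wedge t_i}\theta_{x_i},\eta_{s\wedge t_i}\>-\<P_{t_i}\theta_{x_i},\eta_0\>\big\}.
\end{align*}
The variable $I_N$ is a sum of independent centered terms of size $O(N^{-1/2})$. By \eqref{gconv} and (I), it is asymptotically normal with variance $\int(\sum_i\alpha_ig_{t_i,v_i})^2\kappa_0$.

The process $M$ is a martingale with jumps $O(N^{-1/2})$. Its predictable quadratic variation is
\begin{gather*}
\<M\>_T=\int_0^T\sum_yr_y\,j_N(s,y)^2\,(\nabla\eta_s(y))^2\,ds,\\
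j_N(s,y)=\sum_i\alpha_i\mb 1\{s<t_i\}\frac{\nabla P_{t_i-s}\theta_{x_i}(y)}{r_y}.
\end{gather*}
By \eqref{fd}, it is bounded by a deterministic constant. We claim that it converges in probability to
$$
Q=\int_0^Tds\int\Big(\sum_i\alpha_i\mb 1\{s<t_i\}k_{t_i-s,v_i}(v)\Big)^2\sigma\big(\rho(s,v-),\rho(s,v)\big)\,W(dv).
$$

Restrict the $i$-th term of $j_N$ to $s\le t_i-\delta$ and $|y|\le BN$, where $\pm B$ are continuity points of $W$. By \eqref{fd} and \eqref{small}, the part removed tends to $0$ in $L^2(ds\otimes r_y)$ as $N\to\infty$ and then $\delta\to0$, $B\to\infty$. By Lemma \ref{conv} and Fatou's lemma, the same bounds hold for the limiting integrand, and $Q<\infty$. So it suffices to treat the truncated $j_N$, which is uniformly bounded by Lemma \ref{conv}. Since $\sum_{|y|\le BN}r_y$ is bounded, Lemma \ref{repl} allows us to replace $(\nabla\eta_s(y))^2$ by $\sigma(\rho^N_s(y),\rho^N_s(y+1))$.

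Now write the sum over $y$ as an integral in $dw$, with $y=y(w)$ defined by $w_y\le w<w_{y+1}$. All but countably many $w$ are of one of two types. Either $w=W(v)$ with $v$ a continuity point, and then $w_y,w_{y+1}\to w$. Or $w$ lies in a gap $(W(v-),W(v))$, and then $w_y\to W(v-)$ and $w_{y+1}\to W(v)$ by \eqref{gap}. In both cases, by Lemma \ref{conv}, the integrand converges for $s>0$ to the truncated integrand of $Q$ at $(s,v)$. The map $w\mapsto v$ carries $dw$ to $W(dv)$, so bounded convergence proves the claim.

Let $A_s$ be the compensator of $\sum_{s'\le s}(e^{i\Delta M_{s'}}-1-i\Delta M_{s'})$. Then $\exp\{iM_s-A_s\}$ is a bounded martingale, and $A_T=-\<M\>_T/2+O(N^{-1/2})$. Hence
$$
\bb E[e^{iI_N}]=\bb E[e^{iI_N+iM_T-A_T}]=e^{Q/2}\,\bb E[e^{i(I_N+M_T)}]+o(1).
$$
This gives the Gaussian limit with covariance \eqref{cov}.
\end{proof}

\begin{proposition}\label{tight}
Assume also {\rm(F)}. Then $Y$ has a continuous version, and the field $Y^N(t,\lfloor Nu\rfloor)$ converges in law to $Y$, uniformly on compact subsets of $\bb R_+\times\bb R$.
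\end{proposition}

\begin{proof}
By Proposition \ref{fdd}, it suffices to prove asymptotic equicontinuity in probability, in the variables $(t,x/N)$, on $\mc D=[0,T]\times[-AN,AN]$. Fix $\eps,\delta\in(0,1)$ and write $R=R^{A+1}_N$. Let $\ell$ run over the powers of $2$ in $[\eps\sqrt N,\delta N]$, and call $\ell_0$ the smallest and $\ell_1$ the largest.

Let $\tau_\ell$ be the largest integer power of $2$ not exceeding $\ell R(\ell)/N$. An $\ell$-cell is a rectangle $[s,s+\tau_\ell)\times[a,a+\ell)$ which meets $\mc D$, with $s\in\tau_\ell\bb Z$ and $a\in\ell\bb Z$. We call $(s,a)$ its base. The partitions into cells are nested, and the number $n_\ell$ of $\ell$-cells is at most $C(N/\ell)^2/R(\ell)$. Put $e_\ell=\{(\ell/N)\log(2n_\ell)\}^{1/2}$. By (F),
\begin{equation}\label{entropy}
\lim_{\delta\to0}\limsup_{N\to\infty}\sum_\ell e_\ell=0 .
\end{equation}
In particular $e_{\ell_0}\to0$ as $N\to\infty$.

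\smallskip\noindent\emph{The smallest cells.} For a cell with $\ell=\ell_0$ and base $(s,a)$, put
$$
\tilde H_t=\frac1{w_{a+\ell}-w_a}\sum_{a\le x<a+\ell}r_xH_t(x).
$$
Then $|\tilde H_t-H_t(x)|\le\ell$ for $a\le x<a+\ell$. The drift of $H_t(x)$ is $N\nabla\eta_t(x)/r_x$. So the drift of $\tilde H$ telescopes, and it is at most $N/R(\ell)$ in absolute value. The martingale part $\tilde M$ of $\tilde H$ has jumps at most $1$, and $d\<\tilde M\>/dt\le N/R(\ell)$. Over a time $\tau_\ell$, both the drift and the quadratic variation accumulate at most $\ell$.

Since $e^b-1-b\le b^2$ for $|b|\le1$, the processes $\exp\{\pm\tilde M-\<\tilde M\>\}$ are supermartingales. Hence $|\tilde M_t-\tilde M_s|\le2\ell$ throughout the cell, except with probability $2e^{-\ell}$. On this event $|H_t(x)-H_s(a)|\le5\ell$ in the cell. The corresponding means differ by at most $3\ell$. Moreover $\log(2n_{\ell_0})\le e_{\ell_0}^2\ell_0/\eps^2=o(\ell_0)$. So, with probability tending to $1$, in every $\ell_0$-cell $Y^N$ stays within $8\ell_0/\sqrt N\le16\eps$ of its value at the base.

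\smallskip\noindent\emph{Chaining.} Let $Z$ be the increment of $\bar H$ between two points in the closure of an $\ell$-cell. For $x$ in its spatial range and $t\le\tau_\ell$, \eqref{fb} gives $NK_t(x)\le2\ell$. By \eqref{incr} and the Schwarz inequality,
$$
\log\bb E[e^{\lambda Z}]\le10\,\ell\lambda^2,\qquad|\lambda|\le1/2 .
$$
For $n$ such increments we get $\bb E\max|Z|\le\lambda^{-1}\log(2n)+10\,\ell\lambda$ for $0<\lambda\le1/2$. Optimizing, $\bb E\max|Z|\le C\{\sqrt{\ell\log(2n)}+\log(2n)\}$.

For $\ell<\ell_1$, apply this to the $n_\ell$ increments from the base of an $\ell$-cell to the base of the $2\ell$-cell containing it. For $\ell=\ell_1$, apply it to the $6n_\ell$ increments between corners of a common cell. At each level, the largest such increment of $Y^N$ has mean at most $C(e_\ell+e_\ell^2/\eps)$.

By \eqref{strict}, $\tau_{\ell_1}$ is bounded below as $N\to\infty$. So there is $\delta'>0$ such that, for large $N$, two points with $|t-s|+|x-y|/N\le\delta'$ lie in $\ell_1$-cells with a common corner. Outside an event of vanishing probability, the modulus of continuity of $Y^N$ at scale $\delta'$ is therefore at most $32\eps$ plus a nonnegative variable of mean at most $C\sum_\ell(e_\ell+e_\ell^2/\eps)$. We conclude by \eqref{entropy}.
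\end{proof}

\section{Invariance principle for a tagged particle}

We now pass from the height to the tagged particle, and then check the hypotheses for the environments of Theorems \ref{t1} and \ref{t2}.

\begin{proof}[Proof of Theorem \ref{t4}]
(a) The function $\rho(t,\cdot)=(S_t\rho_0)\circ W$ can jump only where $W$ does. Let $a$ be one of these countably many points. By \eqref{hdot} at $x=y_N$, \eqref{gap} and Lemma \ref{conv}, the function $h(\cdot,a)$ is $C^1$ on $(0,\infty)$, with
$$
\partial_th(t,a)=\frac{\rho(t,a)-\rho(t,a-)}{W(a)-W(a-)} .
$$
A time $t\notin\mc T$ with $u_t=a$ is thus a simple zero of $h(\cdot,a)$. Such zeros are isolated, which proves the first assertion.

Fix $t\in\mc T$ and $b\in\bb R$, and put $x_N=\lfloor u^N_t+b\sqrt N\rfloor$. Then $x_N/N\to u_t$ by Proposition \ref{hydro}. The function $S_t\rho_0$ is constant on $[W(u_t-),W(u_t)]$. So, by Lemma \ref{conv}, $\rho^N_t(z_N)\to\rho(t,u_t)$ whenever $z_N/N\to u_t$. Hence $h^N_t(x_N)/\sqrt N\to b\,\rho(t,u_t)$. By \eqref{order},
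$$
\{V^N_t\le b\}=\{H_t(x_N)\ge1\}=\{-Y^N(t,x_N)\le b\,\rho(t,u_t)+o(1)\},
$$
where the $o(1)$ is deterministic. Intersect finitely many such events and apply Proposition \ref{fdd}. The joint distribution functions converge at every continuity point of the limit.

(b) By Propositions \ref{hydro} and \ref{tight}, $N^{-1}H_t(\lfloor Nu\rfloor)\to h(t,u)$ locally uniformly in probability. So $X_t/N\to u_t$ in probability, uniformly on $[t_0,T]$, and uniformly on $[0,T]$ under (I$_+$). By \eqref{order},
\begin{equation}\label{key}
h^N_t(X_t)-h^N_t(u^N_t)=\tfrac12-\sqrt N\,Y^N(t,X_t).
\end{equation}
The left side is $X_t-u^N_t$ times an average of $\rho^N_t$ between these two points. As $W$ is continuous, this average converges in probability to $\rho(t,u_t)>0$, uniformly on $[t_0,T]$ if $t_0>0$. By Proposition \ref{tight},
$$
\sup_{t_0\le t\le T}\Big|V^N_t+\frac{Y^N(t,\lfloor Nu_t\rfloor)}{\rho(t,u_t)}\Big|\to0
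$$
in probability, and the convergence on $[t_0,T]$ follows.

Under (I$_+$), \eqref{fc} provides $t_1>0$ such that $\rho^N_t(x)\ge c/2$ for $t\le t_1$, $|x|\le cN/3$ and large $N$. Let $t_0\le t_1$ be so small that $|u_t|<c/4$ on $[0,t_0]$. With probability tending to $1$, \eqref{key} gives
$$
|V^N_t|\le(2/c)\{|Y^N(t,X_t)|+N^{-1/2}\},\qquad t\le t_0 .
$$
Likewise $|V_t|\le(2/c)|Y(t,u_t)|$. Since $Y$ is continuous and $Y(0,0)=0$, the suprema of both bounds vanish in probability as $N\to\infty$ and then $t_0\to0$. This gives the convergence on $[0,T]$.

(c) Suppose that $\rho^N_0\ge c>0$, so that $\rho^N_t\ge c$. Fix $t$ and put
$$
K^*_N=\inf_{y\ge0}\Big\{\frac{y+1}N+\frac t{w_y-w_{-1}}\Big\}.
$$
Recall that $H_0(-1)=0$. From \eqref{fb}, \eqref{hdot} and \eqref{incr}, letting $L\to\infty$, we get $c|u^N_t+1|\le NK^*_N+1$ and
$$
\log\bb E[e^{\pm\lambda Y^N(t,x)}]\le\lambda^2\{4K^*_N+2|x+1|/N\},\qquad0\le\lambda\le\sqrt N/2 .
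$$
Apply this at $x=\lfloor u^N_t\pm b\sqrt N\rfloor$, where $b>0$. By \eqref{order},
\begin{equation}\label{tail}
\bb P[\,|V^N_t|>b\,]\le3\exp\big\{-c\lambda b+C\lambda^2[K^*_N+(1+b)/\sqrt N]\big\},
\end{equation}
with $C$ depending only on $c$. This bound uses neither (E) nor (I). Under (E) the sequence $K^*_N$ is bounded. So $\lambda=1$ gives exponential tails, uniformly for large $N$, and (c) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Condition \eqref{lln} gives (E) with $W(u)=\gamma u$. Then $k_{t,u}(v)=-\gamma^{-1}q_t(u,v)$ and $\sigma(\rho,\rho)=2\chi(\rho)$. So Theorem \ref{t4}(a) gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
If $\gamma=\infty$, the ergodic theorem gives $w_{\lfloor\eps N\rfloor}\to\infty$ for all $\eps>0$, almost surely. Thus $K^*_N\to0$, and (b) follows from \eqref{tail} with $\lambda$ large.

If $\gamma<\infty$, then \eqref{lln} holds almost surely. It remains to verify (F) almost surely, for each integer $A$. Write $R=R^A_N$.

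In the independent case, choose $c>0$ with $P[\xi_0^{-1}\ge c]\ge3/4$. Among $\ell$ given bonds, fewer than half satisfy $\xi_x^{-1}\ge c$ with probability at most $e^{-\ell/8}$. By the Borel--Cantelli lemma, almost surely, $R(\ell)\ge1\wedge(c\ell/2N)$ for all large $N$ and all $N^{1/3}\le\ell\le N$. This implies (F).

Assume now \eqref{int}, and let
$$
D(\lambda)=\sup_{n\ge1}\frac1{2n}\#\{-n\le x<n:\log\xi_x>\lambda^2\}.
$$
The maximal ergodic inequality gives $P[D(\lambda)>b]\le2P[\log\xi_0>\lambda^2]/b$. Hence $E[D(\lambda)^{1/2}]\le3P[\log\xi_0>\lambda^2]^{1/2}$, and $\int_0^\infty D(\lambda)^{1/2}d\lambda<\infty$ almost surely.

For $\ell\le N$, put $a_\ell=\{\log^+(\ell/(2NR(\ell)))\}^{1/2}$. If $0<\lambda<a_\ell$, some window of $\ell$ bonds starting in $[-AN,AN]$ has $\sum\xi_x^{-1}<\ell e^{-\lambda^2}/2$. More than half of its bonds then satisfy $\log\xi_x>\lambda^2$, so that $\ell/N\le4(A+1)D(\lambda)$. Write $a_\ell=\int_0^\infty\mb 1\{\lambda<a_\ell\}d\lambda$ and sum over the powers of $2$ to get
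$$
\sum_{\ell\le\delta N}\sqrt{\ell/N}\;a_\ell\le C_A\int_0^\infty\{\delta\wedge D(\lambda)\}^{1/2}\,d\lambda .
$$
The right side does not depend on $N$ and vanishes as $\delta\to0$. Since $\log(1/R(\ell))\le a_\ell^2+\log(2N/\ell)$, condition (F) follows.
\end{proof}

\section{An ergodic environment without tightness}

This section contains the proof of Theorem \ref{t3}. The environment is made of nested intervals, each much faster than the one around it. Each interval has time to produce a large fluctuation of the height before it exchanges any particle with the outside, and these fluctuations add up.

\subsection{The environment}

For $j\ge2$, put $m=m_j=2^{j^5}$ and $n=n_j=2^{4m^2}$. For $k\ge m$, let
$$
\ell_k=2^{-k}n,\qquad d_k=\Big\lfloor\frac{\sqrt n}{j^4k}\Big\rfloor,\qquad\log\beta_k=\frac{2^k}{j^7k^2},
$$
and let $\beta_{m-1}=1$. Note that $\log m\le\sum_{k=m}^{m^2}k^{-1}\le1+\log m$, and that $\log n=o(\log\beta_m)$ as $j\to\infty$. For $m\le k\le m^2$ and large $j$,
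\begin{equation}\label{param}
\ell_k\ge n^{3/4},\qquad\frac{d_k^2}{\ell_k}\le\frac{\log\beta_k}j,\qquad\beta_{k-1}\le\beta_k^{2/3},\qquad\sum_{k=m}^{m^2}d_k\ge\frac{j\sqrt n}2 .
\end{equation}

The \emph{funnel} of order $j$ centered at $z$ assigns conductances to the bonds $\{x,x+1\}$ with $|x-z|\le\ell_m$. The conductance is $1$ if $|x-z|=\ell_m$. Otherwise it is $\beta_k$, where $k\le m^2$ is the largest index with $|x-z|<\ell_k$. Thus the bonds inside
$$
B_k=\{z-\ell_k+1,\dots,z+\ell_k\}
$$
have conductance at least $\beta_k$, and the two bonds leaving $B_k$ have conductance $\beta_{k-1}$.

Mark the pairs $(j,z)$ independently, with probability $1/n_j$. The mean number of marked funnels covering a given bond is at most $3\sum_j2^{-m_j}<\infty$. Let $\xi_x$ be the value assigned by the covering marked funnel of highest order, taking the leftmost in case of a tie. Let $\xi_x=1$ if there is none. As a factor of an i.i.d.\ sequence, $\xi$ is stationary and ergodic. Since $\log\log\beta_k\le k$,
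$$
E[\log\xi_0\,\log^+\log\xi_0]\le\sum_j\frac1{n_j}\sum_{k=m_j}^{m_j^2}2\ell_k\,k\log\beta_k\le C\sum_jj^{-2}<\infty .
$$

By the second Borel--Cantelli lemma, for infinitely many $j$ there is a mark $(j,z)$ with $n_j\le z\le2n_j$. The probability that the funnel of some such mark meets another marked funnel of order at least $j$ is bounded by $C\sum_{i\ge j}2^{-m_i}$, which is summable in $j$. So, almost surely, for infinitely many $j$ the environment contains an intact funnel of order $j$ centered in $[n_j,2n_j]$. The same is true for $[-2n_j,-n_j]$. Fix such an environment which also satisfies \eqref{lln}.

\subsection{The tagged particle in a funnel}

Choose $t_*<T$ with $u_{t_*}\ne0$. We suppose $u_{t_*}>0$; otherwise use the funnels on the negative axis. For an intact funnel of order $j$ centered at $z\in[n,2n]$, take $N=\lceil2z/u_{t_*}\rceil$, so that $N\le Cn$. All limits below are along this sequence.

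By Proposition \ref{hydro} and the continuity of $u^N_t$, there are times $t_N\le t_*$, bounded away from $0$, with $u^N_{t_N}=z$. Let $c>0$ be such that $c\le\rho_0\le1-c$. By \eqref{hdot} and the bound on slopes in Lemma \ref{conv}, $h^N_t(z)=1/2+O(1/N)$ for $t_N\le t\le t_N+N^{-2}$. Since $\rho^N_t\ge c$,
\begin{equation}\label{still}
|u^N_t-z|\le1\qquad\text{for }t_N\le t\le t_N+N^{-2}.
\end{equation}
The mean number of particles in $B_m$ at time $t_N$ lies between $c|B_m|$ and $(1-c)|B_m|+1$. So, by \eqref{var}, the density in $B_m$ at that time lies in $[c/2,1-c/2]$ with probability tending to $1$.

Starting at time $t_N$, we run successive stages $k=m,\dots,m^2$. At the start of stage $k$, let $Q_k$ be the number of particles in $B_k$, and let
$$
b_k=\tfrac12\{H(z-\ell_k)+H(z+\ell_k)\}.
$$
Choose $\varsigma\in\{-1,1\}$ with $\varsigma b_m\ge0$. Divide $B_k$ into four blocks of equal length, so that $B_{k+1}$ is the union of the middle two. Stage $k$ ends at the first time when the first block contains $\lfloor Q_k/4\rfloor+\varsigma d_k$ particles, the last contains $\lfloor Q_k/4\rfloor-\varsigma d_k$, and the numbers in the middle two differ by at most one.

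The stage \emph{succeeds} if it lasts at most $N^{-2}\beta_k^{-5/6}$ and the two bonds leaving $B_k$ do not ring meanwhile. At the end of a successful stage,
\begin{equation}\label{stage}
b_{k+1}=b_k+\varsigma d_k,\qquad|H(z)-b_{k+1}|\le1/2,\qquad|Q_{k+1}-Q_k/2|\le3/2 .
\end{equation}
Since $\sum_k\ell_k^{-1}\to0$, the densities $Q_k/|B_k|$ stay in $[c/3,1-c/3]$ as long as the stages succeed.

Let $\pi_k$ be the probability of the target event under the uniform law on configurations of $Q_k$ particles in $B_k$. With $\mc S$ the binary entropy, we have
$$
(a+1)^{-1}e^{a\mc S(b/a)}\le\binom ab\le e^{a\mc S(b/a)}.
$$
Apply this to $B_k$ and to its four blocks, and expand $\mc S$ to second order around $Q_k/|B_k|$. The linear terms cancel, and $d_k/\ell_k\le n^{-1/4}$. By \eqref{param},
$$
\pi_k\ge n^{-4}e^{-Cd_k^2/\ell_k}\ge n^{-4}\beta_k^{-C/j},
$$
where $C$ depends only on $c$.

The spectral gap of the exclusion process on a finite weighted graph equals that of a single particle \cite{CLR}. So the process confined to $B_k$ has gap at least $N^2\beta_k/(C\ell_k^2)$. It has at most $4^{\ell_k}$ states. From any state, after a time $Cn^3/(N^2\beta_k)$, it is therefore in the target with probability at least $\pi_k/2$. Within $\lceil n/\pi_k\rceil$ such periods it reaches the target, except with probability $e^{-n/2}$. For large $j$ these periods last in total at most
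$$
CN^{-2}n^8\beta_k^{C/j-1}\le N^{-2}\beta_k^{-5/6}.
$$
In that time, one of the two boundary clocks rings with probability at most $2\beta_{k-1}\beta_k^{-5/6}\le2\beta_k^{-1/6}$.

By the strong Markov property, all stages succeed except with probability $m^2(e^{-n/2}+2\beta_m^{-1/6})+o(1)=o(1)$. The last stage then ends at a time $t\le t_N+N^{-2}$. By \eqref{stage} and \eqref{param}, $|H_t(z)|\ge(j\sqrt n-1)/2$. By \eqref{order}, $|X_t-z|\ge|H_t(z)-1|$. Together with \eqref{still}, this gives
$$
\sup_{t\le T}|V^N_t|\ge\frac{j\sqrt n/2-3}{\sqrt N}\to\infty
$$
with probability tending to $1$. Theorem \ref{t3} is proved. \qed

\section{Correlation estimates}\label{sec7}

It remains to prove the two estimates on the particle system used above. They rely only on Section \ref{sec3}. The first holds in any environment and for any product initial state, deterministic ones included.

\begin{lemma}\label{expo}
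For $s\le t$, $|\lambda|\le1$ and any function $f$ on $\Lambda$,
\begin{equation}\label{var}
{\rm Var}\Big(\sum_xf(x)\eta_t(x)\Big)\le\sum_xf(x)^2,
\end{equation}
\begin{equation}\label{incr}
\begin{aligned}
\log\bb E\big[e^{\lambda(\bar H_t(x)-\bar H_t(y))}\big]&\le\lambda^2|x-y|,\\
\log\bb E\big[e^{\lambda(\bar H_t(x)-\bar H_s(x))}\big]&\le2\lambda^2NK_{t-s}(x).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Liggett's inequality \cite[Proposition VIII.1.7]{Lig} concerns bounded symmetric functions of $n$ positions which are positive definite in each pair of variables. It states that their mean for $n$ exclusion particles is at most their mean for $n$ independent ones with the same starting points. For the function $\prod_ia(x_i)$, with $a>0$, it reads
$$
\bb E_\eta\Big[\prod_xa(x)^{\eta_t(x)}\Big]\le\prod_x(P_ta(x))^{\eta(x)}.
$$
Let $U=\sum_x\{f(x)\eta_t(x)-g(x)\eta_s(x)\}$ and $b=e^{-g}P_{t-s}e^f$. Apply the inequality on $[s,t]$ and then on $[0,s]$. As the initial state is product,
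$$
\bb E[e^U]\le\prod_x\big\{1+\rho^N_0(x)(P_sb(x)-1)\big\}\le\exp\sum_y\rho^N_s(y)(b(y)-1).
$$
With $\psi(a)=e^a-1-a\ge0$, it follows that
$$
\log\bb E[e^{U-\bb E U}]\le\sum_{y,z}p_{t-s}(y,z)\,\psi\big(f(z)-g(y)\big).
$$
Taking $g=0$ and expanding to second order in $f$ gives \eqref{var}. For \eqref{incr}, take $f=\lambda(\theta_x-\theta_y)$, $g=0$, or $f=g=\lambda\theta_x$, and use $\psi(a)\le a^2$ for $|a|\le1$.
\end{proof}

The second estimate is a form of local equilibrium. Put
$$
\zeta_s(x)=(\nabla\eta_s(x))^2-\sigma\big(\rho^N_s(x),\rho^N_s(x+1)\big).
$$

\begin{lemma}\label{repl}
Assume {\rm(E)}, and let $b_N(s,x)$ be deterministic and uniformly bounded. For all $A,T>0$,
$$
\lim_{N\to\infty}\ \max_{|x|\le AN}\bb E\Big[\Big(\int_0^Tb_N(s,x)\,\zeta_s(x)\,ds\Big)^2\Big]=0 .
$$
\end{lemma}

\begin{proof}
Fix $\delta>0$, and let $x_N,z_N=O(N)$. Lemma \ref{conv} has two consequences:
\begin{equation}\label{two}
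\begin{gathered}
p_{2\delta}(x_N,x_N)\to0,\\
\sup_{|f|\le1}|P_\delta f(x_N)-P_\delta f(z_N)|\to0\quad\text{if }w_{x_N}-w_{z_N}\to0 .
\end{gathered}
\end{equation}
For the first, take $f_N=\mb 1_{\{x_N\}}$. For the second, apply the lemma along weak-$*$ convergent subsequences of maximizers.

We claim that, uniformly in the initial configuration $\eta$ and in $|x|\le AN$,
\begin{equation}\label{decor}
{\rm Cov}_\eta\big(\eta_\delta(x),\eta_\delta(x+1)\big)\to0 .
\end{equation}
Fix $n\ge1$. One can choose $I_x$ to be $\{x-n,\dots,x-1\}$ or $\{x+2,\dots,x+n+1\}$ in such a way that $\max_{|x|\le AN}\max_{z\in I_x}|w_z-w_x|\to0$. To check this, it suffices to consider sequences with $x_N/N\to a$. If $W$ is continuous at $a$, both choices work. Otherwise, by \eqref{gap}, the first works when $x_N\le y_N$ and the second when $x_N>y_N$.

Construct the stirring process with clocks of doubled rate, a fair coin deciding at each ring whether the exchange takes place. Let $Z^x$ be the trajectory starting from $x$. By duality,
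$$
\bb E_\eta[\eta_\delta(x)\eta_\delta(x+1)]=\bb E[\eta(Z^x_\delta)\,\eta(Z^{x+1}_\delta)].
$$
For $z\in I_x$, let $\tau$ be the first ring of a bond whose ends are occupied by $Z^x$ and $Z^z$. Reversing the coin at time $\tau$ preserves the law, exchanges $Z^x$ and $Z^z$ from then on, and does not affect $Z^{x+1}$. So replacing $\eta_\delta(x)$ by $\eta_\delta(z)$ changes the covariance in \eqref{decor} by at most $2\,\bb P[\tau>\delta]$.

Comparing rates, $\tau$ has the law of the meeting time of two independent walks started at $x$ and $z$. These walks keep their order until they meet, and they are exchangeable afterwards. Therefore
$$
\bb P[\tau>\delta]=\Big|\sum_{a,b}p_\delta(x,a)\,p_\delta(z,b)\,{\rm sgn}(b-a)\Big|=|P_\delta f(z)-P_\delta f(x)|,
$$
where $f(b)=\sum_ap_\delta(x,a)\,{\rm sgn}(b-a)$, so that $|f|\le1$ and $P_\delta f(x)=0$. By \eqref{two}, this probability vanishes uniformly. Average over $z\in I_x$ and use \eqref{var}. The covariance in \eqref{decor} is then at most $n^{-1/2}+o(1)$ in absolute value. As $n$ is arbitrary, the claim follows.

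Let $\mc F_s$ be the natural filtration of the process. Since $(\nabla\eta(x))^2=\sigma(\eta(x),\eta(x+1))$, the claim gives, uniformly in $s\ge\delta$ and $|x|\le AN$,
$$
\bb E[(\nabla\eta_s(x))^2\,|\,\mc F_{s-\delta}]=\sigma\big(P_\delta\eta_{s-\delta}(x),P_\delta\eta_{s-\delta}(x+1)\big)+o(1).
$$
The variable $P_\delta\eta_{s-\delta}(y)$ has mean $\rho^N_s(y)$. By \eqref{var}, its variance is at most $p_{2\delta}(y,y)$, which vanishes by \eqref{two}. Hence $\bb E[\zeta_s(x)|\mc F_{s-\delta}]\to0$ in $L^1$, uniformly in $s\ge\delta$ and $|x|\le AN$.

As $|\zeta|\le1$, it follows that $\bb E[\zeta_s(x)\zeta_{s'}(x)]\to0$ uniformly for $|s-s'|\ge\delta$. The expectation in the statement is thus at most $CT\delta+o(1)$. Letting $\delta\to0$ completes the proof.
\end{proof}

\end{document}
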